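\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the density bound for packings of long circular cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, W. Kusner extended the Bezdek--Kuperberg theorem on infinite cylinders by bounding the packing density of unit radius cylinders of length $t$ in $\mathbb{R}^3$ by $\pi/\sqrt{12}+10/t$. This paper gives a short, self-contained proof of his main theorem, with a smaller error term. Each pair of cylinders is sliced by planes equally inclined to the two axes. This reduces the problem to two equal discs in a plane, where the required estimate is the concavity of the sine.
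\end{abstract}

\maketitle

\section{Introduction}
Long circular cylinders cannot be packed in space much more densely than discs can be packed in the plane. A. Bezdek and W. Kuperberg \cite{BK90} proved that infinite cylinders have packing density $\pi/\sqrt{12}$, and Kusner \cite{Kus} proved an upper bound for capped cylinders of length $t$ that exceeds this value by $O(1/t)$. This paper proves Kusner's theorem, slightly strengthened, by a different method. No result of either paper is assumed.

\subsection{Synopsis}
The proofs in \cite{BK90,Kus} cut the Dirichlet cell of a cylinder perpendicular to its axis. The slices have parabolic sides. Bounding their area requires control of the vertices, a bound on the angle that a side subtends, a truncation and rearrangement of the sides, and an area computation for the resulting regions. For finite cylinders one must also estimate how much axis length lies near the ends of other cylinders.

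The proof below needs no Dirichlet cells or parabolas. Enlarge the radius of every cylinder to $2/\sqrt3$. The parts of the wall of one enlarged cylinder that are covered by the others are disjoint (Lemma \ref{three}). Away from their ends, two enlarged cylinders overlap in a volume that is at most a constant times the wall area covered (Proposition \ref{overlap}). So the total overlap is bounded in terms of the total wall area, and inclusion--exclusion gives the theorem.

The enlargement by $2/\sqrt3$ and the planar estimate in Lemma \ref{lens} come from a classical proof of Thue's theorem on disc packings, presented by Hales \cite{Hal} following Rogers \cite{Rog}. Lemma \ref{three} is essentially due to Bezdek and Kuperberg \cite{BK91} and is also used in \cite{Kus}. Its proof here is the three-point case of Blichfeldt's inequality \cite{Bli}. Glazyrin \cite{Gla} proves it the same way and combines it with inclusion--exclusion on a sphere to study cylinders touching a ball. The step that appears to be new is Proposition \ref{overlap}. It rests on the familiar geometry of a mitre joint: a plane can cut two equal pipes in ellipses that are translates of each other.

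\subsection{Objects considered}
The terminology is that of \cite{Kus}. A \emph{$t$-cylinder} is a solid right circular cylinder of radius $1$ and length $t$. A \emph{capped $t$-cylinder} is the set of points within distance $1$ of a segment of length $t$, called its \emph{axis}. Their volumes are $\pi t$ and $\pi(t+\frac43)$.

\subsection{Packings and densities}
A \emph{packing} is a family $\mathscr{C}=\{C_i\}$ of congruent bodies in $\mathbb{R}^3$ with pairwise disjoint interiors. Write $B(R)$ for the closed ball of radius $R$ about the origin. The \emph{density}, for $R\le R'$, and the \emph{upper density} are
\[
\rho(\mathscr{C},R,R')=\sum_{C_i\subseteq B(R)}\frac{\Vol(C_i)}{\Vol(B(R'))},
\qquad
\rho^+(\mathscr{C})=\limsup_{R\to\infty}\rho(\mathscr{C},R,R).
\]

\section{The Main Results}
Throughout, put
\[
r=\frac{2}{\sqrt3},\qquad
t_0=\frac43\Bigl(\frac4{\sqrt3}+1\Bigr)^3=48.32\ldots,\qquad
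t_1=\frac{16\pi}{9}=5.58\ldots.
\]

\begin{theorem}\label{main}
Let $\mathscr{C}$ be a packing of $\mathbb{R}^3$ by capped $t$-cylinders, where $t>t_1$, and let $R\ge 2/\sqrt3$. Then
\begin{equation}\label{new}
\rho(\mathscr{C},R-2/\sqrt3,R)\le\frac{\pi}{\sqrt{12}}\cdot\frac{t+\frac43}{t-t_1}.
\end{equation}
In particular, if $t\ge 2t_0$, then
\begin{equation}\label{old}
\rho(\mathscr{C},R-2/\sqrt3,R)\le\frac{t+\frac43}{\frac{\sqrt{12}}{\pi}(t-2t_0)+2t_0+\frac43}.
\end{equation}
\end{theorem}

Inequality \eqref{old} is the main theorem of \cite{Kus}. The proof occupies Sections \ref{setup}--\ref{count}. As in \cite{Kus}, bounds on upper density follow at once.

\begin{corollary}\label{upper}
Packings $\mathscr{C}$ by capped $t$-cylinders with $t>t_1$, and packings $\mathscr{Z}$ by $t$-cylinders with $t>t_1+2$, satisfy
\[
\rho^+(\mathscr{C})\le\frac{\pi}{\sqrt{12}}\cdot\frac{t+\frac43}{t-t_1},
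\qquad
\rho^+(\mathscr{Z})\le\frac{\pi}{\sqrt{12}}\cdot\frac{t}{t-2-t_1}.
\]
\end{corollary}

\begin{proof}
The first bound follows from \eqref{new}, since $\rho(\mathscr{C},R,R)=(1+r/R)^3\rho(\mathscr{C},R,R+r)$. Each $t$-cylinder contains a capped $(t-2)$-cylinder that fills the fraction $(t-\frac23)/t$ of its volume. Applying the first bound to these gives the second.
\end{proof}

\section{Set Up}\label{setup}
Take $\mathscr{C}$, $t$ and $R$ as in Theorem \ref{main}, and note that $t>t_1>4r$. Let $C_1,\dots,C_n$ be the members of $\mathscr{C}$ that lie in $B(R-r)$. Let $a_i$ be the axis of $C_i$, and let $\ell_i$ be the line containing it. Points on different axes are at least $2$ apart, because the open unit balls about them are disjoint.

Let $L_i$ be the closed slab between the planes perpendicular to $a_i$ at its endpoints. For $x\in L_i$ we have $\dist(x,\ell_i)=\dist(x,a_i)$. Define the \emph{enlarged cylinder} $E_i$, its \emph{wall} $W_i$, and the \emph{trimmed cylinder} $T_i$ by
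\begin{align*}
E_i&=\{x\in L_i:\dist(x,\ell_i)<r\},\\
W_i&=\{x\in L_i:\dist(x,\ell_i)=r\},\\
T_i&=\{x\in E_i:\dist(x,\partial L_i)\ge 2r\}.
\end{align*}
Then $T_i\subseteq B(R)$, $\Vol(T_i)=\pi r^2(t-4r)$ and $\Area(W_i)=2\pi rt$.

\begin{lemma}\label{three}
For each $i$, the sets $W_i\cap E_j$ with $j\ne i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $x\in W_i\cap E_j\cap E_k$ with $i,j,k$ distinct. Let $e,f,g$ be the vectors from $x$ to the nearest points of $a_i,a_j,a_k$. Then $|e|=r$ and $|f|,|g|<r$, which gives the contradiction
\begin{align*}
12&\le|e-f|^2+|f-g|^2+|g-e|^2\\
&=3\bigl(|e|^2+|f|^2+|g|^2\bigr)-|e+f+g|^2<9r^2=12.\qedhere
\end{align*}
\end{proof}

\section{Overlapping Pairs}\label{pairs}
Put $\lambda=r-3/\pi>0$.

\begin{proposition}\label{overlap}
If $i\ne j$, then $\Vol(T_i\cap T_j)\le\lambda\Area(W_i\cap E_j)$.
\end{proposition}

The proposition will be obtained by integrating its planar version.

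\begin{lemma}\label{lens}
Let $D$ and $D'$ be open discs of radius $r$ in a plane, with centers at distance $d\ge2$. Then $\Area(D\cap D')\le\lambda\Length(\partial D\cap D')$.
\end{lemma}

\begin{proof}
Assume that the discs meet, and let $\alpha$ be the central angle of the arc $\partial D\cap D'$. Then $\cos(\alpha/2)=d/(2r)\ge\sqrt3/2$, so $\alpha\le\pi/3$. Concavity of the sine gives $\sin\alpha\ge\frac{3\alpha}{\pi}\sin\frac\pi3=\frac{3\alpha}{\pi r}$. The lens $D\cap D'$ consists of two circular segments of angle $\alpha$, so
\[
\Area(D\cap D')=r^2(\alpha-\sin\alpha)\le\Bigl(r-\frac3\pi\Bigr)r\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{overlap}]
Choose unit vectors $u$ along $\ell_i$ and $v$ along $\ell_j$ with $u\cdot v\ge0$. Put $w=(u+v)/(1+u\cdot v)$, so that $u\cdot w=v\cdot w=1$. Slice space by the planes
\[
H_s=\{x:x\cdot w=s\},\qquad s\in\mathbb{R}.
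\]
The orthogonal projection $P$ onto $u^\perp$ maps each $H_s$ bijectively onto $u^\perp$.

\smallskip
\emph{Step 1: Both cylinders have slices that project to round discs.}
Let $z$ be a vector parallel to $H_s$. Then $z\cdot v=-z\cdot u$, so
\begin{equation}\label{norm}
|Pz|^2=|z|^2-(z\cdot u)^2=|z|^2-(z\cdot v)^2.
\end{equation}
Also $2|z\cdot u|=|z\cdot(u-v)|\le\sqrt2\,|z|$. Thus $(z\cdot u)^2\le|z|^2/2$, and
\begin{equation}\label{slope}
|z\cdot u|=|z\cdot v|\le|Pz|.
\end{equation}
Let $H_s$ meet $\ell_i$ at $p$ and $\ell_j$ at $q$. For $x\in H_s$, applying \eqref{norm} to $x-p$ and to $x-q$ gives
\begin{equation}\label{round}
\dist(x,\ell_i)=|Px-Pp|,\qquad \dist(x,\ell_j)=|Px-Pq|.
\end{equation}
Let $D$ and $D'$ be the open discs of radius $r$ in $u^\perp$ about $Pp$ and $Pq$.

\smallskip
\emph{Step 2: The inequality holds in each slice.}
We claim that for every $s$,
\begin{equation}\label{slice}
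\Area\bigl(P(T_i\cap T_j\cap H_s)\bigr)\le\lambda\Length\bigl(P(W_i\cap E_j\cap H_s)\bigr).
\end{equation}
We may assume that there is a point $x_0\in T_i\cap T_j\cap H_s$. It belongs to the filled ellipse $K=\{x\in H_s:Px\in\overline D\}$, so $|P(x-x_0)|\le2r$ for every $x\in K$. By \eqref{slope}, the components of $x-x_0$ along $u$ and along $v$ have length at most $2r$. Since $x_0$ lies at depth at least $2r$ in both slabs,
\[
K\subseteq L_i\cap L_j.
\]

By \eqref{round}, the midpoint of $p$ and $q$ is at distance $\frac12|Pp-Pq|$ from both $\ell_i$ and $\ell_j$. If this were less than $1$, the midpoint would lie in $K$, hence in both slabs, and hence in the interiors of both $C_i$ and $C_j$. Therefore $|Pp-Pq|\ge2$.

Finally, \eqref{round} and $K\subseteq L_i\cap L_j$ give
\[
P(T_i\cap T_j\cap H_s)\subseteq D\cap D',\qquad
P(W_i\cap E_j\cap H_s)=\partial D\cap D'.
\]
So \eqref{slice} follows from Lemma \ref{lens}.

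\smallskip
\emph{Step 3: Integration.}
Write points of space as $x=y+hu$ with $y=Px$. The volume element is $\mathrm{d}y\,\mathrm{d}h$. The area element of $W_i$ is $\mathrm{d}\sigma\,\mathrm{d}h$, where $\sigma$ is arc length on the circle $P(W_i)$. For fixed $y$, the coordinate $s=h+y\cdot w$ is a translate of $h$, so $\mathrm{d}s$ may replace $\mathrm{d}h$ in both. By Fubini's theorem, the two sides of \eqref{slice} therefore integrate over $s\in\mathbb{R}$ to $\Vol(T_i\cap T_j)$ and $\lambda\Area(W_i\cap E_j)$.
\end{proof}

\section{Inclusion--Exclusion and Density Calculation}\label{count}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{overlap} and Lemma \ref{three}, for each $i$,
\[
\sum_{j\ne i}\Vol(T_i\cap T_j)\le\lambda\Area(W_i)=2\pi rt\lambda.
\]
The sets $T_i$ lie in $B(R)$, and $k-\binom k2\le1$ for every integer $k\ge0$. Integrate this inequality over $B(R)$, with $k$ the number of sets $T_i$ containing a given point. The result is
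\begin{align*}
\Vol(B(R))&\ge\sum_i\Bigl(\Vol(T_i)-\frac12\sum_{j\ne i}\Vol(T_i\cap T_j)\Bigr)\\
&\ge n\bigl(\pi r^2(t-4r)-\pi rt\lambda\bigr)\\
&=n(3rt-4\pi r^3)=n\sqrt{12}\,(t-t_1).
\end{align*}
Since $\rho(\mathscr{C},R-r,R)=n\pi(t+\frac43)/\Vol(B(R))$, this proves \eqref{new}.

Now let $t\ge2t_0$. The right side of \eqref{old} is the right side of \eqref{new} with $t_1$ replaced by
\[
\tau=2t_0\Bigl(1-\frac{\pi}{\sqrt{12}}\Bigr)-\frac43\cdot\frac{\pi}{\sqrt{12}}.
\]
From $t_0>48$ and $\pi/\sqrt{12}<0.91$ we get $\tau>96\cdot0.09-\frac43>7$. Hence $t_1<\tau<2t_0\le t$, and \eqref{new} implies \eqref{old}.
\end{proof}

\section{Conclusions, applications, further questions}

\subsection{A rule of thumb}
The constant $10$ in Kusner's rule of thumb can be lowered to $8$.

\begin{corollary}\label{thumb}
For every $t>0$, a packing of $\mathbb{R}^3$ by $t$-cylinders or by capped $t$-cylinders has upper density $\rho^+\le\pi/\sqrt{12}+8/t$.
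\end{corollary}

\begin{proof}
This is trivial for $t\le8$. For $t>8$, multiply the bounds of Corollary \ref{upper} by $t-t_1$ and $t-2-t_1$ respectively, and use $\rho^+\le1$. In both cases $t\rho^+\le\pi t/\sqrt{12}+2+t_1$, and $2+t_1<8$.
\end{proof}

\subsection{Infinite cylinders}
The argument also reproves the upper bound of \cite{BK90} for infinite cylinders and that of \cite{Kus} for half-infinite ones. Following \cite{Kus}, cut each cylinder of such a packing into $t$-cylinders. The pieces that meet $B(R)$ lie in $B(R+t+2)$. By Corollary \ref{thumb}, the fraction of $B(R)$ covered has upper limit at most $\pi/\sqrt{12}+8/t$ as $R\to\infty$, and $t$ is arbitrary.

\subsection{Questions and Remarks}
The whole error term $t_1$ comes from discarding the caps and trimming a length $2r$ from each end. As a result, \eqref{new} improves on the trivial bound $1$ only when $t$ is about $73$ or more. Wilker's conjecture, discussed in \cite{Kus}, asks whether the error term for $t$-cylinders can be removed altogether. The argument above does not settle it.

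\end{document}
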